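# BCS Universal Ratios at a Van Hove Singularity for General Pairing Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling limit of the BCS gap, specific-heat and critical-field ratios for a two-dimensional band with saddle points near the Fermi level. The pairing interaction is a general smooth kernel and may be partly repulsive. We prove that the ratios tend to the isotropic values $3.53$, $1.43$ and $\sqrt{4\pi}$ under a necessary and sufficient condition on the leading pairing channel at the saddle points. The condition holds for $s$- and $d$-wave pairing on the square lattice, and for $s$-wave and $d+id$ pairing on hexagonal lattices. We also obtain the leading, inverse-logarithmic deviation of each ratio. Its coefficient is a universal function of the detuning from the singularity plus one Fermi-surface integral. For nearest-neighbor models tuned to the singularity, the coefficients are pure numbers, which we give in closed form.

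---

In a conventional superconductor the density of states (DOS) is flat on the scale of the gap, and weak-coupling BCS theory [1] predicts thermodynamic ratios that contain no material parameter. They serve as a baseline against which a given material is measured. This baseline is lost when the gap is anisotropic, because the ratios then depend on Fermi-surface averages of the gap [2]. For $d$-wave pairing on a circular Fermi surface, the gap ratio is 4.28 instead of 3.53, and the specific-heat jump is 0.95 instead of 1.43 [3].

In this letter we show that a van Hove singularity restores the baseline. At weak coupling the saddle points dominate the thermodynamics, and the dependence on the band and the interaction survives only in a correction, which we calculate. Neither the shape nor the symmetry of the gap is assumed in advance.

With $k_B=1$, the ratios are

$$
R_1=\frac{2\Delta(0)}{T_c},\qquad R_2=\frac{\Delta C(T_c)}{C_n(T_c)},\qquad R_3=\frac{H_c(0)}{\sqrt{N_*}\,\Delta(0)} . \tag{1}
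$$

Here $\Delta(0)$ is the zero-temperature gap at the saddle points, and $H_c^2/8\pi$ is the condensation energy. Since the DOS diverges, we use the measurable quantity $N_*=3C_n(T_c)/2\pi^2T_c$, which reduces to $N(0)$ for a flat DOS. The conventional values are $R_1^0=2\pi e^{-\gamma}$, $R_2^0=12/7\zeta(3)$ and $R_3^0=\sqrt{4\pi}$.

Many authors have inserted a logarithmic DOS into the BCS equations [4]. Baquero, Quesada and Trallero-Giner [5] asked for parameter-free ratios in this setting. For a constant interaction they proposed $R_1=4$, $R_2=2.92$ and, with a different normalization, $R_3=5.41$. Later numerical work found that $R_1$ varies between 3.5 and 4 with the coupling [6]. Noda, Inaba and Yamashita [7] showed that, for a contact interaction at half filling, a logarithmic singularity gives the conventional values at weak coupling. Mishonov, Drechsler and Penev [8] expressed $R_2$ near a singularity through integrals over a given gap shape. For prescribed $d$-wave gaps, parameter-dependent ratios have been reported, with $R_1$ well above 3.53 [9].

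For general interactions, universality of the gap has been proved by Hainzl and Seiringer [10], Langmann and Triola [11], and Henheik, Lauritsen and Roos [12]. Those results concern a smooth spherical Fermi surface. To our knowledge, neither the limits nor the corrections have been established for a general interaction and a Fermi surface with saddle points. We take the spectral approach from [10], the projection of the gap equation onto its critical solution from [2], and the idea of reducing to saddle points from patch models [13].

We now define the model. Let $\epsilon(k)$ be a smooth even band on the two-dimensional Brillouin zone, whose measure $dk=d^2k/(2\pi)^2$ has total mass one. Energies are in units of a fixed hopping. The critical points of $\epsilon$ at energy zero are nondegenerate saddles $K_1,\dots,K_n$, with $n\ge1$. We work at given chemical potential $\mu$ and put $\xi=\epsilon-\mu$.

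The pairing interaction is $-\lambda V(k,k')$, where $\lambda>0$ and $V$ is real, symmetric and $C^2$. We write $Vh=\int V(\cdot,k')h(k')dk'$ and $(h_1,h_2)=\int\bar h_1h_2\,dk$. All integrals may instead be restricted to a shell $|\xi|<\epsilon_0$ of fixed width, with no change in the proofs. The model of Ref. [5] is then the case $V=1$.

Let $\chi_T(E)=\tanh(E/2T)/2E$. For a trial gap $D(k)$, put

$$
E=\sqrt{\xi^2+|D|^2},\qquad \alpha=\chi_T(E)D,\qquad p=2T\ln\frac{\cosh(E/2T)}{\cosh(\xi/2T)} .
$$

The BCS free energy relative to the normal state is

$$
F[D]=\int(2\bar D\alpha-p)\,dk-\lambda(\alpha,V\alpha). \tag{2}
$$

An equilibrium gap $\Delta$ is a global minimizer (see [14] for this framework). One exists, because $|\alpha|\le\frac12$, the first term is convex in $\alpha$ (a Legendre transform of $p$), and $V$ is compact. It solves

$$
\Delta=\lambda V\alpha . \tag{3}
$$

The critical temperature is the one at which the largest eigenvalue of the linearized equation equals one. With $\chi_c=\chi_{T_c}(\xi)$, this implies

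$$
\lambda(\alpha,V\alpha)\le\int|\alpha|^2\chi_c^{-1}\,dk\quad\text{for all }\alpha . \tag{4}
$$

Since $\chi_T(E)$ decreases strictly in $T$ and $|E|$, Eq. (4) excludes nonzero solutions of (3) for $T\ge T_c$.

Each saddle carries a weight $w_i=\big(2\pi^2|\det\nabla^2\epsilon(K_i)|^{1/2}\big)^{-1}$. Define

$$
\Sigma(h)=\sum_iw_ih(K_i),\qquad W=\Sigma(1),\qquad \langle h\rangle=\frac1W\int\delta(\epsilon)\,h\,dk .
$$

The last integral converges if $h$ is Lipschitz and vanishes at the saddles. In (1) we take $\Delta(0)^2=\Sigma(|\Delta|^2)/W$.

Let $m$ be the largest eigenvalue of the matrix $M_{ij}=V(K_i,K_j)w_j$, and $\mathcal U\subset\mathbb C^n$ its eigenspace. Our standing assumption is that the leading channel is attractive and has no accidental degeneracy:

**(H)** $m>0$, and $\mathcal U$ is one-dimensional or irreducible under the common point group of $\epsilon$ and $V$.

Each $u\in\mathcal U$ extends to a function on the zone,

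$$
\phi_u(k)=\frac1m\sum_jV(k,K_j)w_ju_j,\qquad \phi_u(K_i)=u_i . \tag{5}
$$

We call $u$ *balanced* if $|u_i|=1$ for all $i$. The large parameter is $\Lambda=\ln[1/\max(T_c,|\mu|)]$.

**Theorem.** *Assume (H), and let $\lambda\to0$ and $\mu\to0$ at any relative rate.*

*(a) If $\mathcal U$ contains a balanced vector, then $R_j\to R_j^0$ for $j=1,2,3$. Moreover, at each fixed $t=T/T_c\in[0,1)$, every $|\Delta(K_i)|/T_c$ tends to its conventional BCS value. If $\mathcal U$ contains no balanced vector, $R_2$ tends to a limit strictly below $R_2^0$.*

*(b) Suppose that balanced vectors exist and all give the same function $s=|\phi_u|^2$. If $\mu/T_c\to\nu\in[-\infty,\infty]$, then*

$$
R_j=R_j^0\left[1+\frac{c_j(\nu)+a_j}{\Lambda}+o(\Lambda^{-1})\right], \tag{6}
$$

$$
a_1=-\tfrac12\langle s\ln s\rangle,\qquad a_2=-\langle(1-s)^2\rangle,\qquad a_3=-\tfrac12\langle1-s\rangle . \tag{7}
$$

*The functions $c_j$, given in (18), (22) and (24), are independent of the band and the interaction. They vanish at $\nu=\pm\infty$, and*

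$$
\begin{aligned}
c_1(0)&=\ln^22+\tfrac12\gamma^2+\gamma_1-\frac{\pi^2}{24}\approx0.163,\\
c_2(0)&=\tfrac12+\gamma-\ln\pi+\tfrac{20}7\ln2+\frac{\zeta'(2)}{\zeta(2)}-\frac{\zeta'(3)}{\zeta(3)}\approx1.508,\\
c_3(0)&=1+\ln2-\tfrac12\ln\pi+\frac{\zeta'(2)}{2\zeta(2)}\approx0.836,
\end{aligned} \tag{8}
$$

*where $\gamma_1\approx-0.0728$ is the first Stieltjes constant.*

These hypotheses cover the usual lattices. Suppose that $V$ has the lattice symmetry, and let $v_0=V(K_1,K_1)$ and $v_1=V(K_1,K_2)\neq0$. For the two zone-boundary saddles of the square lattice, $\mathcal U$ is spanned by $(1,1)$ or $(1,-1)$. For the three saddles of a hexagonal lattice, $\mathcal U$ is spanned by $(1,1,1)$ or consists of the vectors with zero sum. In the latter case the balanced vectors are $(1,e^{\pm2\pi i/3},e^{\mp2\pi i/3})$ up to a phase, and they give the same $s$ because $V$ is real. In all these cases both parts of the theorem apply whenever $m>0$.

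We turn to the proof. By passing to subsequences we may assume $\mu/T_c\to\nu$ throughout. Positive constants $C,c$ may depend on $t$, but not on $\lambda$ or $\mu$. The norm $\|h\|$ is the sum of $\sup|h|$ and the Lipschitz constant of $h$.

The first ingredient is the weighted DOS. There is a bounded linear functional $B$ such that, for $0<|x|<x_0$ with $x_0$ small and fixed,

$$
\int\delta(\epsilon-x)h\,dk=\Sigma(h)\ln\frac1{|x|}+B(h)+O(|x|^{1/2})\|h\| . \tag{9}
$$

Moreover, $B(h)=W\langle h\rangle$ if $h$ vanishes at the saddles.

To see this, use a partition of unity. Away from the saddles, $\epsilon$ is a local coordinate and the contribution is Lipschitz in $x$. Near $K_i$, the Morse lemma turns the integral into $\int\delta(q_1q_2-x)H\,dq_1dq_2$. Here $H$ is Lipschitz, is supported in a square $|q_1|,|q_2|\le b$, and has $H(0,0)=w_ih(K_i)/2$. The part of the hyperbola with $|q_1|\ge|x|^{1/2}$ gives $\int H(q_1,x/q_1)\,dq_1/|q_1|$. Replacing the second argument by zero costs $O(|x|^{1/2})\|h\|$. Up to the same error, what remains is

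$$
H(0,0)\ln\frac{b^2}{|x|}+\int_{-b}^b\frac{H(q_1,0)-H(0,0)}{|q_1|}\,dq_1 .
$$

The other part is symmetric, and both claims follow.

We need two consequences of (9). First, with $L=\ln(1/T_c)\ge\Lambda$,

$$
\int\chi_ch\,dk=Q\,\Sigma(h)+O(L)\|h\|,\qquad Q=\int_{-x_0}^{x_0}\chi_{T_c}(x-\mu)\ln\frac1{|x|}\,dx\ge c\Lambda L . \tag{10}
$$

The lower bound comes from the range $T_c<|x-\mu|<\sqrt{T_c}$, where the logarithm is at least $\Lambda/2-\ln2$.

Second, let $z=\xi/T_c$ and $\ell(z)=\ln\big(|z+\nu|/\max(1,|\nu|)\big)$, with $\ell=0$ for infinite $\nu$. Uniformly over functions with $\|G(z,\cdot)\|\le C(1+|z|)^{-3}$,

$$
\frac1{T_c}\int G(\xi/T_c,k)\,dk=\int\Big\{(\Lambda-\ell(z))\,\Sigma(G(z,\cdot))+B(G(z,\cdot))\Big\}dz+o(1). \tag{11}
$$

Indeed, put $x=\mu+T_cz$ in (9). Then $\Lambda-\ln(1/|x|)$ converges to $\ell$ in $L^1((1+|z|)^{-3}dz)$. The remainder in (9) and the range $|x|>x_0$ contribute $o(1)$.

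Two weaker forms will also be used. If only $|G|$ obeys the bound, the left side of (11) is $O(\Lambda)$. If the Lipschitz bound also holds in fixed neighborhoods of the saddles, it equals $\Lambda\int\Sigma(G)\,dz+O(1)$, because the DOS outside those neighborhoods is bounded near $x=0$.

Next consider the linearized gap operator $Ah=\lambda V(\chi_ch)$ on Lipschitz functions. It is compact and has real spectrum, being symmetric for the weight $\chi_c$. Applying (10) to $V(k,\cdot)h$ and $\nabla_kV(k,\cdot)h$ gives, in operator norm,

$$
\frac{A}{\lambda Q}=A_0+O(\Lambda^{-1}),\qquad A_0h=\sum_jV(\cdot,K_j)w_jh(K_j).
$$

The nonzero eigenvalues of $A_0$ are those of $M$. Its spectral projection $P_0$ at $m$ has range $\{\phi_u:u\in\mathcal U\}$. By perturbation theory for isolated eigenvalues [15], the eigenvalues of $A/\lambda Q$ near $m$ have a projection $P=P_0+O(\Lambda^{-1})$, and the rest of the spectrum stays below $m-c$. Since $P$ commutes with the point group, (H) and Schur's lemma show that $A$ is a scalar on $\operatorname{ran}P$.

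This argument works with any small temperature in place of $T_c$. The largest eigenvalue is thus asymptotic to $\lambda Qm$, which diverges as $T\to0$, and it is at most $C\lambda/T$. Hence $T_c$ exists and is $O(\lambda)$. At $T_c$ the scalar is one, so

$$
\lambda Qm\to1,\qquad \lambda\le \frac{C}{\Lambda L}\le\frac C{\Lambda^2},\qquad \|(1-A)^{-1}(1-P)\|\le C . \tag{12}
$$

For any trial gap, put $r=\alpha-\chi_cD$. The gap equation reads $(1-A)\Delta=\lambda Vr$. Its scalar product with $\chi_c\phi$, for $\phi=A\phi$, and the last bound in (12) give

$$
(\phi,r)=0\quad(\phi\in\operatorname{ran}P),\qquad \|(1-P)\Delta\|\le C\lambda\|Vr\| . \tag{13}
$$

Introduce $y(k)=|D(k)|^2/T_c^2$ and

$$
g(z,y)=y\chi_1(z)-2t\ln\frac{\cosh(\sqrt{z^2+y}/2t)}{\cosh(z/2t)},\qquad g_y=\chi_1(z)-\chi_t\big(\sqrt{z^2+y}\big),
$$

with the limiting form at $t=0$. Then $r=-g_yD/T_c$. Substitution in (2) gives two exact identities:

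$$
F[D]=T_c\!\int\! g\,dk-\lambda(r,Vr)\quad (D\in\operatorname{ran}P),\qquad F[\Delta]=T_c\!\int\! g\,dk+(\Delta,r).
$$

By (13), $(\Delta,r)=((1-P)\Delta,r)$. Setting $\eta=\lambda\|Vr\|\int|r|\,dk$, we obtain

$$
F=T_c\int g\,dk+O(\eta)\ \text{ in both cases},\qquad (\Delta,r)=O(\eta). \tag{14}
$$

We begin with the gap ratio, and first show that $\|\Delta\|=O(T_c)$ for $T\le T_c$. Let $S=\max_i|\Delta(K_i)|$, which is $O(\lambda)$ by (3). We have $|\alpha|\le\frac12$ for $|\xi|\le T_c$, and $|\alpha|\le C\chi_c|\Delta|$ elsewhere. Equations (3), (10) and (11) therefore give

$$
\|\Delta\|\le C\lambda\big(T_c\Lambda+QS+L\|\Delta\|\big).
$$

By (12), $\|\Delta\|\le C(S+T_c)$. It remains to bound $S$, and we may suppose $S\ge8T_c$. Then $|\Delta|\ge S/2$ on a neighborhood of fixed size of one saddle.

The inequality $\sinh x\ge x$ for $x\ge0$ gives $\chi_c^{-1}\le2\tilde E$, where $\tilde E=\sqrt{\xi^2+4T_c^2}$. Together with (3), (4) and $|\alpha|\le|\Delta|/2E$, this yields

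$$
0\le\int|\alpha||\Delta|\Big(\frac{\tilde E}{E}-1\Big)dk . \tag{15}
$$

The integrand is positive only where $|\Delta|<2T_c$, and there it is at most $8T_c^4/\tilde E^3$. Its positive part thus contributes at most $CT_c^2\Lambda$.

On the part of the above neighborhood with $|\xi|\le S/4$, we have $\tilde E^2/E^2\le2/5$ and $|\alpha|\ge c$, so the integrand is at most $-cS$. By (9), this set has measure at least $cS\Lambda_S$, where $\Lambda_S=\ln[1/(S+|\mu|)]\ge1$. Since $\Lambda\le\Lambda_S+\ln(2S/T_c)$, Eq. (15) implies

$$
(S/T_c)^2\le C\,[1+\ln(2S/T_c)] .
$$

Hence $S=O(T_c)$, as claimed.

Now fix $t\in[0,1)$ and let $f(y)=\int g(z,y)\,dz$. This is the conventional BCS free energy in reduced units. It has $f''>0$, and its minimum $y_t$ is the square of the conventional reduced gap. At $t=0$,

$$
f'(y)=\tfrac12\ln(y/y_0),\qquad y_0=\pi^2e^{-2\gamma}.
$$

For bounded $y$, the functions $g$ and $yg_y$ and their derivatives in $\sqrt y$ are $O((1+|z|)^{-3})$, including at $t=0$. The same bound holds for $\sqrt y\,g_y$, and for its derivative where $y$ is bounded away from zero. Thus (11) applies to $g$ and $yg_y$, and $\int|r|\,dk=O(T_c\Lambda)$. By (12), $\eta=O(T_c^2)$, and (14) becomes

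$$
F/T_c^2=\Lambda\,\Sigma(f(y))+O(1).
$$

Take a balanced $u$, and compare the minimizer with the trial gap $D=T_c\sqrt{y_t}\,P\phi_u$, for which $y(K_i)=y_t+O(\Lambda^{-1})$. The minimizer must satisfy $\Sigma\big(f(y)-f(y_t)\big)\le C/\Lambda$. Therefore

$$
y(K_i)=y_t+O(\Lambda^{-1/2})\quad\text{for every }i . \tag{16}
$$

This proves the statements on the gap and on $R_1$ in part (a).

To find the correction, assume the hypotheses of (b). By (16), $y$ is bounded below near the saddles, so the weaker form of (11) applies to $Vr$ and its gradient. The leading term contains the factors $f'(y(K_i))=O(\Lambda^{-1/2})$. Hence $\|Vr\|=O(T_c\Lambda^{1/2})$ and $\eta=o(T_c^2)$, for both the minimizer and the trial gap.

By (13), $\Delta/T_c$ lies within $O(\Lambda^{-1})$ of $\operatorname{ran}P_0$. By (16) and compactness, its limit points have the form $\sqrt{y_t}\,\phi_u$ with $u$ balanced. Thus $\|y-y_ts\|\to0$, and the same holds for the trial gap. Equations (11) and (14), with dominated convergence in $z$, now give

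$$
F/T_c^2=\Lambda\,\Sigma(f(y))+\text{const}+o(1),
$$

with the same constant for both. Repeating the comparison improves (16) to $\Sigma\big((y-y_t)^2\big)=o(\Lambda^{-1})$.

The last relation in (14) says that $\int yg_y\,dk=o(T_c)$. By (11),

$$
\Lambda\,\Sigma\big(yf'(y)\big)-Wy_t\int\ell(z)\,g_y(z,y_t)\,dz+Wy_t\langle sf'(y_ts)\rangle=o(1).
$$

Expand the first term about $y_t$; the quadratic remainder is $o(1)$ by the bound just proved. For $\bar y=\Sigma(y)/W$ we find

$$
\bar y=y_t+\frac{\int\ell(z)\,g_y(z,y_t)\,dz-\langle sf'(y_ts)\rangle}{\Lambda f''(y_t)}+o(\Lambda^{-1}). \tag{17}
$$

This is the correction to the conventional gap curve at any fixed $t<1$. At $t=0$ we have $f''(y_0)=1/2y_0$ and $R_1=2\sqrt{\bar y}$. This gives (6) for $j=1$, with

$$
c_1(\nu)=\int_{-\infty}^{\infty}\ell(z)\left[\frac{\tanh(z/2)}{2z}-\frac1{2\sqrt{z^2+y_0}}\right]dz . \tag{18}
$$

To evaluate $c_1(0)$, use the following integrals, valid for $0<\sigma<1$:

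$$
\int_0^\infty\frac{\tanh(z/2)}{z^{1+\sigma}}dz=\frac{(2-2^{-\sigma})\zeta(1+\sigma)}{\pi^\sigma\cos(\pi\sigma/2)},\qquad
\int_0^\infty\frac{z^{-\sigma}dz}{\sqrt{z^2+y_0}}=\frac{\Gamma(\frac\sigma2)\Gamma(\frac{1-\sigma}2)}{2\sqrt\pi\,y_0^{\sigma/2}} .
$$

Each has the form $\sigma^{-1}(2/\sqrt{y_0})^\sigma[1+\beta\sigma^2+O(\sigma^3)]$. For the first, $\beta=\pi^2/8-\ln^22-\gamma_1-\gamma^2/2$. For the second, $\beta=\pi^2/12$. The first minus the second equals $-\sigma c_1(0)+O(\sigma^2)$, which gives the first line of (8).

We next treat the specific-heat jump, defined by $F=-\frac12T_c\,\Delta C\,(1-t)^2+o((1-t)^2)$ as $t\uparrow1$. In this paragraph $\lambda$ and $\mu$ are fixed, and constants may depend on them. The minimizers tend to zero as $t\uparrow1$, since they form a precompact family and (3) has no nonzero solution at $T_c$. Put $\delta=1-t+\|\Delta\|^2$. Both $r$ and $(1-P)\Delta$ are $O(\delta\|\Delta\|)$. With $\phi=P\Delta/T_c$, Taylor expansion in (14) gives

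$$
\frac F{T_c}=-(1-t)\int\rho_a|\phi|^2dk+\frac12\int\rho_b|\phi|^4dk+O(\delta^2\|\Delta\|^2),
$$

where

$$
\rho_a(z)=\tfrac14\operatorname{sech}^2(z/2),\qquad \rho_b(z)=\sum_{l\in\mathbb Z}\big[z^2+(2l+1)^2\pi^2\big]^{-2}.
$$

The same expansion holds for trial gaps in $\operatorname{ran}P$. The quartic term is positive definite on that finite-dimensional space, so $F\le0$ forces $\|\Delta\|^2=O(1-t)$. Minimizing over $\phi$ gives

$$
\Delta C=\max_{0\ne\phi\in\operatorname{ran}P}\frac{\big(\int\rho_a|\phi|^2dk\big)^2}{\int\rho_b|\phi|^4dk},\qquad C_n(T_c)=\int\rho_C\,dk,\quad \rho_C=2z^2\rho_a . \tag{19}
$$

For a single given $\phi$, this is the Ginzburg–Landau expression of Ref. [8].

The $z$-integrals of $\rho_a$, $\rho_b$ and $\rho_C$ are $1$, $7\zeta(3)/8\pi^2$ and $2\pi^2/3$. Let $\ell_a,\ell_b,\ell_C$ be the averages of $\ell(z)$ with these weights. Normalize $\phi$ by $\Sigma(|\phi|^2)=W$, which keeps $\|\phi\|$ bounded. Applying (11) to the three integrals in (19) gives

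$$
\frac{R_2}{R_2^0}=\max_\phi\frac{W}{W+\Sigma\big((|\phi|^2-1)^2\big)}\left[1+\frac{\Theta(\phi)}\Lambda+o(\Lambda^{-1})\right], \tag{20}
$$

uniformly in $\phi$, where

$$
\Theta(\phi)=c_2(\nu)+\frac{B(2|\phi|^2-1)}W-\frac{B(|\phi|^4)}{\Sigma(|\phi|^4)}, \tag{21}
$$

$$
c_2(\nu)=\ell_b+\ell_C-2\ell_a . \tag{22}
$$

Since $P\to P_0$, the right side of (20) tends to the maximum of the prefactor over normalized vectors of $\mathcal U$. This maximum is one if a balanced vector exists, and is strictly smaller otherwise. That proves the statements on $R_2$ in (a).

Under the hypotheses of (b), the normalized function $P\phi_u$ has prefactor $1-O(\Lambda^{-2})$. A maximizer has prefactor at most one and tending to one, so it also satisfies $|\phi|^2\to s$. For both functions, $\Theta\to c_2(\nu)-\langle(1-s)^2\rangle$. The resulting lower and upper bounds agree and prove (6) for $j=2$.

At $\nu=0$ we use

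$$
\int_0^\infty z^\sigma\rho_a\,dz=\Gamma(1+\sigma)(1-2^{1-\sigma})\zeta(\sigma),\qquad \int_0^\infty\frac{\ln z\,dz}{(z^2+\omega^2)^2}=\frac{\pi(\ln\omega-1)}{4\omega^3}.
$$

Differentiating the first identity at $\sigma=0$ and $\sigma=2$, and summing the second over $\omega=\pi,3\pi,\dots$, gives

$$
\ell_a=\ln\frac\pi2-\gamma,\qquad \ell_C=\frac32-\gamma+\ln2+\frac{\zeta'(2)}{\zeta(2)},\qquad \ell_b=\ln\pi-1-\frac{\ln2}7-\frac{\zeta'(3)}{\zeta(3)} .
$$

The second line of (8) follows.

Finally we treat the critical field. At $T=0$, Eqs. (2) and (3) give

$$
\frac{H_c^2(0)}{8\pi}=-F[\Delta]=T_c\int\rho_H(z,y)\,dk,\qquad \rho_H=yg_y-g=\frac{\big(\sqrt{z^2+y}-|z|\big)^2}{2\sqrt{z^2+y}} .
$$

Here $\int\rho_H\,dz=y/2$. By (11), both $H_c^2(0)/4\pi\Delta(0)^2$ and $N_*$ equal $W\Lambda+O(1)$, which completes the proof of (a).

For (b), let $\ell_H$ be the average of $\ell$ with weight $\rho_H(z,y_0)$. Since $y\to y_0s$, Eq. (11) gives

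$$
\frac{H_c^2(0)}{4\pi\Delta(0)^2}=W(\Lambda-\ell_H)+B(s)+o(1),\qquad N_*=W(\Lambda-\ell_C)+B(1)+o(1). \tag{23}
$$

Dividing, and using $B(1-s)=W\langle1-s\rangle$, proves (6) for $j=3$, with

$$
c_3(\nu)=\tfrac12(\ell_C-\ell_H). \tag{24}
$$

At $\nu=0$, the substitution $z=\sqrt{y_0}\sinh\theta$ gives

$$
\ell_H=\ln\sqrt{y_0}+2\int_0^\infty e^{-2\theta}\ln\sinh\theta\,d\theta=\ln\frac\pi2-\gamma-\frac12 .
$$

This yields the last line of (8), and the theorem is proved.

We now evaluate the coefficients for three models. The first is the constant interaction of Ref. [5], for which $s=1$ and all $a_j$ vanish.

The second keeps the band of Ref. [5], $\epsilon=-2(\cos k_x+\cos k_y)$, and takes

$$
V=v+\cos k_x\cos k_x'+\cos k_y\cos k_y',\qquad v\le0 .
$$

This is a nearest-neighbor singlet attraction with any on-site repulsion. The leading channel is $d$-wave, with $\phi_u=(\cos k_y-\cos k_x)/2$. On the Fermi surface, $s=\cos^2k_x$.

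The third is the triangular lattice, with $k_1+k_2+k_3=0$,

$$
\epsilon=-2\Big(1+\sum_l\cos k_l\Big),\qquad V=v+\sum_l\cos k_l\cos k_l',\qquad v\le0 .
$$

The leading channel is doubly degenerate. Its balanced vectors are the $d\pm id$ states $\phi_u=\frac12\sum_le^{\pm2\pi il/3}\cos k_l$, up to a phase. The Fermi surface consists of the three lines $k_l=\pi$, and on $k_1=\pi$ we have $s=(1+3\cos^2k_2)/4$.

On both lattices $w_i=1/4\pi^2$, and the Fermi velocity is proportional to $|\sin k|$, where $k$ is the coordinate along the line. With $x=\cos k$, all three models reduce to

$$
\langle h\rangle=\int_{-1}^1\frac{h\,dx}{1-x^2},\qquad s=1-(1-x^2)\sin^2\theta,
$$

with $\theta=0$, $\pi/2$ and $\pi/3$, respectively. Using $\langle\ln s\rangle=-2\theta^2$ and $\int_{-1}^1\ln s\,dx=4\theta\cot\theta-4$, we obtain

$$
a_1=\theta^2+\theta\sin2\theta-2\sin^2\theta,\qquad a_2=-\tfrac43\sin^4\theta,\qquad a_3=-\sin^2\theta . \tag{25}
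$$

At $\mu=0$ the coefficients $b_j=c_j(0)+a_j$ of $1/\Lambda$ in (6) are as follows.

| Pairing | $b_1$ | $b_2$ | $b_3$ | $b_2/b_1$ |
|---|---|---|---|---|
| constant gap | 0.163 | 1.508 | 0.836 | 9.25 |
| $d$-wave, square lattice | 0.630 | 0.174 | $-0.164$ | 0.277 |
| $d+id$, triangular lattice | 0.667 | 0.758 | 0.086 | 1.137 |

The first row could also be extracted from the constant-gap formulas of Refs. [6–8]. What is new is its validity for every interaction with $s=1$ on the Fermi surface, and the general law (6) that gives the other rows.

In conclusion, the parameter-free ratios sought in Ref. [5] exist for a wide class of bands and interactions, but their values differ from those proposed there. The formulas for $T_c$ and $\Delta(0)$ in that work are reproduced by replacing the two gap-equation kernels with $1/\max(2T_c,|\xi|)$ and $1/\max(\Delta,|\xi|)$, a replacement that forces $R_1=4$. For a constant gap, Eq. (15), which is then strict, shows that $R_1<4$ at every coupling.

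The weak-coupling limits are the isotropic BCS numbers, even for a $d$-wave gap with nodes. The singularity and the pairing symmetry appear instead in the deviations, whose quotients tend to new pure numbers:

$$
\frac{R_2/R_2^0-1}{R_1/R_1^0-1}\longrightarrow\frac{b_2}{b_1}.
$$

These quotients contain no coupling constant, cutoff or bandwidth, and they distinguish the three pairing states in the table.

All of this concerns BCS mean-field theory, so self-energy effects and competing orders are not included. The convergence is logarithmic, and for the modest values of $\Lambda$ in real materials the terms omitted from (6) need not be negligible.

---

[1] J. Bardeen, L. N. Cooper and J. R. Schrieffer, Phys. Rev. **108**, 1175 (1957).

[2] V. L. Pokrovskii, Sov. Phys. JETP **13**, 447 (1961).

[3] H. Won and K. Maki, Phys. Rev. B **49**, 1397 (1994).

[4] J. Labbé and J. Bok, Europhys. Lett. **3**, 1225 (1987); C. C. Tsuei, D. M. Newns, C. C. Chi and P. C. Pattnaik, Phys. Rev. Lett. **65**, 2724 (1990); J. M. Getino, M. de Llano and H. Rubio, Phys. Rev. B **48**, 597 (1993).

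[5] R. Baquero, D. Quesada and C. Trallero-Giner, arXiv:cond-mat/9503021.

[6] D. Quesada, A. Rubio-Ponce, R. Baquero, R. Peña and C. Trallero-Giner, arXiv:cond-mat/9905081.

[7] K. Noda, K. Inaba and M. Yamashita, arXiv:1512.07858.

[8] T. Mishonov, S.-L. Drechsler and E. Penev, arXiv:cond-mat/0209192.

[9] C. Pakokthom, B. Krunavakarn, P. Udomsamuthirun and S. Yoksan, J. Supercond. **11**, No. 4 (1998); see also D. M. Newns, C. C. Tsuei and P. C. Pattnaik, Phys. Rev. B **52**, 13611 (1995).

[10] C. Hainzl and R. Seiringer, Phys. Rev. B **77**, 184517 (2008).

[11] E. Langmann and C. Triola, Phys. Rev. B **108**, 104503 (2023).

[12] J. Henheik, A. B. Lauritsen and B. Roos, arXiv:2301.05621; J. Henheik and A. B. Lauritsen, J. Spectr. Theory **15**, 305 (2025).

[13] H. J. Schulz, Europhys. Lett. **4**, 609 (1987); I. E. Dzyaloshinskii, Sov. Phys. JETP **66**, 848 (1987). For the selection of $d+id$ order by three saddle points, see R. Nandkishore, L. S. Levitov and A. V. Chubukov, Nature Phys. **8**, 158 (2012).

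[14] C. Hainzl, E. Hamza, R. Seiringer and J. P. Solovej, Commun. Math. Phys. **281**, 349 (2008).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. IV, §3.
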